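\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{{\sf K}}
\renewcommand{\S}{{\sf S}}
\newcommand{\I}{{\sf I}}
\newcommand{\Nat}{{\sf Nat}}
\newcommand{\Ne}{{\it Ne}}
\newcommand{\Nf}{{\it Nf}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Finite reducibility candidates and fixed-point combinators\footnote{\em 2020 Mathematics Subject Classification: 03B38, 03B40, 03F30, 03F35}}

\vspace{3mm}

{Claude. Autonomous unpublished manuscript}
\end{center}

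\begin{abstract}
Girard's paradox produces looping combinators, and it is an old question whether they can be improved to fixed-point combinators. We separate the two notions in polymorphic combinatory logic, that is, for weak conversion. The original question, about Church-style System $U$ with full $\beta$-conversion, remains open.

We run the reducibility argument in a finite partial algebra attached to a finite set of redexes. It follows that no typable term $M$ is weakly convertible to $fM$, in $F_\omega$ or in any extension of $F_\omega$ by type constructors whose defining equations can be solved over all finite sets. One such extension has a looping combinator. For $F_\omega$ itself the proof can be carried out in primitive recursive arithmetic, whereas second-order arithmetic cannot prove that System $F$ has no looping term.
\end{abstract}

\subsection{Introduction}

Little is known about the distance between non-termination and recursion in typed $\lambda$-calculi. A paradox gives a computation that runs forever. A fixed-point combinator needs more, since its computation has to come back to an earlier state. The usual way to exclude such a return is the normalization theorem, and this theorem is false in precisely the calculi for which the question is interesting.

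Meyer and Reinhold \cite{MR} proposed to extract a fixed-point combinator from Girard's paradox. Howe \cite{Howe} showed that what one obtains is a {\em looping combinator}, a sequence of terms $L_n$ with $L_nf=f(L_{n+1}f)$. Coquand and Herbelin \cite{CH} constructed looping combinators in a large class of inconsistent pure type systems.

The looping combinator that comes from the paradox of Hurkens \cite{Hurkens} turns into a fixed-point combinator when type information is erased \cite{BC}, \cite{GV}. Whether Church-style System $U$, or the system with a type of all types, has a fixed-point combinator is open, and {\em we do not settle this}.

Arguments that avoid normalization are known for individual terms. Geuvers and Verkoelen \cite{GV} prove that $(\lambda x.xx)(\lambda x.xx)$ and the combinators of Curry and Turing are not typable even in System $U$; see also the question of Nestmann \cite{Nestmann} about System $F$. We know of no earlier argument of this kind that covers all fixed-point combinators of combinatory logic.

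In the present paper we give such an argument. It applies to the Curry-style calculus $\lambda\Sigma$ obtained from $F_\omega$ by adding a signature $\Sigma$ of type constructors and equations, provided that the equations have a solution over every non-empty finite set. No term constants are added. The results are as follows.
\begin{enumerate}
\item No term $M$ typable in $\lambda\Sigma$ is weakly convertible to $fM$, where $f$ is a variable (Proposition \ref{nofix}).
\item There is a signature of this kind, with one constant and one equation, for which $\lambda\Sigma$ has a looping combinator with respect to weak conversion (Proposition \ref{separation}). In polymorphic combinatory logic, therefore, a looping combinator does not force the existence of a fixed-point combinator.
\item For $F_\omega$ the first statement is provable in primitive recursive arithmetic (Proposition \ref{pra}). The absence of looping terms in System $F$ is not provable in second-order arithmetic, even with all true $\Pi^0_1$ sentences added as axioms (Proposition \ref{z2}).
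\end{enumerate}
For $F_\omega$ the truth of the first statement is a consequence of Girard's normalization theorem \cite{Girard}. What is new in this case is that it has a finitary proof.

A conversion contracts only finitely many redexes. We freeze every redex that is not congruent to one of them, argument by argument, and treat frozen redexes as neutral terms. The terms that matter then form a finite partial algebra. Girard's reducibility candidates become subsets of this algebra, and the impredicative quantification over all candidates becomes a finite intersection.

The restriction to weak conversion cannot be removed from the first statement (Remark \ref{xi}). We do not know whether it can be removed from the finitary proof for $F_\omega$.

Notation: Application associates to the left and $\to$ associates to the right. We write $f^nM$ for $f(f(\dots(fM)))$ with $n$ occurrences of $f$. Primitive recursive arithmetic is denoted by PRA and full second-order arithmetic by $Z_2$.

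\subsection{Typed combinatory terms}

{\em Kinds} are generated from $*$ by the operation $\kappa\to\kappa'$. {\em Constructors} are the simply typed $\lambda$-terms, with kinds in the role of simple types, over the constants
$$\Rightarrow\;:\,*\to *\to *,\qquad \forall_\kappa:(\kappa\to *)\to *$$
and the constants of a signature. {\em Types} are the constructors of kind $*$. We write $A\to B$ for $\Rightarrow A\,B$ and $\forall X.A$ for $\forall_\kappa(\lambda X.A)$, where $\kappa$ is the kind of $X$.

For a set $\Omega$ put $\Omega_*=\Omega$, and let $\Omega_{\kappa\to\kappa'}$ be the set of all functions from $\Omega_\kappa$ to $\Omega_{\kappa'}$.

\begin{definition}
A signature $\Sigma$ consists of a set of constants, each with a kind, and a set of equations between closed constructors of equal kind in which $\Rightarrow$ and $\forall_\kappa$ do not occur. It is called finitely realizable if for every non-empty finite set $\Omega$ one can assign to each constant of kind $\kappa$ an element of $\Omega_\kappa$ in such a way that all the equations hold.
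\end{definition}

Let $\equiv$ be the congruence on constructors generated by $\beta\eta$-conversion and the equations of $\Sigma$. The calculus $\lambda\Sigma$ assigns types to pure $\lambda$-terms by the usual rules for variables, abstraction and application, together with
$$\frac{\Gamma\vdash t:A}{\Gamma\vdash t:\forall X.A}\ (X\mbox{ not free in }\Gamma)\qquad
\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[G/X]}\qquad
\frac{\Gamma\vdash t:A\quad A\equiv B}{\Gamma\vdash t:B}$$
where $G$ has the kind of $X$. A term is {\em typable} if it has a type in some context. The empty signature is finitely realizable and gives Curry-style $F_\omega$, which contains System $F$.

A {\em weak step} is a step of the form
$$s[(\lambda x.t)u/y]\ \to\ s[t[u/x]/y]$$
where $y$ occurs once in $s$ and substitution avoids capture. In other words, no free variable of the contracted redex is bound in the surrounding term (cf. \cite{CaH}). We write $\red_w$ and $=_w$ for the corresponding reduction and conversion.

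{\em Combinatory terms} are built by application from the atoms, which are the variables, $\K$ and $\S$. The redexes and their contracta are
$$\K PQ\to P,\qquad \S PQR\to PR(QR).$$
We use $\red_w$ and $=_w$ for combinatory terms as well. Put $\I=\S\K\K$ and define bracket abstraction by
\begin{enumerate}
\item $[x]M=\K M$ if $x$ does not occur in $M$,
\item $[x]x=\I$,
\item $[x](PQ)=\S([x]P)([x]Q)$ if $x$ occurs in $PQ$.
\end{enumerate}
For a $\lambda$-term $t$ let $t^c$ be the combinatory term obtained by replacing each $\lambda x$ with $[x]$.

To type combinatory terms we use a part of Mitchell's containment relation \cite{Mitchell}. Let $\le$ be the least relation on types such that
\begin{enumerate}
\item $A\le B$ if $A\equiv B$,
\item $\forall X.A\le A[G/X]$,
\item $\forall X.(A\to B)\le A\to\forall X.B$ if $X$ is not free in $A$,
\item $A\to B\le A\to B'$ if $B\le B'$.
\end{enumerate}
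The calculus $C\Sigma$ has the axioms
$$\K:A\to B\to A,\qquad \S:(A\to B\to C)\to(A\to B)\to A\to C,$$
the rules of $\lambda\Sigma$ for variables, application and the introduction of $\forall$, and the rule that passes from $M:A$ to $M:B$ when $A\le B$.

\begin{lemma}
\label{translation}
One has:
\begin{enumerate}
\item If $\Gamma\vdash t:A$ in $\lambda\Sigma$ then $\Gamma\vdash t^c:A$ in $C\Sigma$.
\item If $t\red_w u$ then $t^c\red_w u^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on the derivation it is enough to show that, in $C\Sigma$, the judgement $\Gamma,x:A\vdash M:B$ implies $\Gamma\vdash[x]M:A\to B$. We use induction on its derivation. If $x$ does not occur in $M$, delete $x$ from all contexts and apply $\K$. Otherwise consider the last rule. For the variable rule use $\I:A\to A$, and for application use the axiom for $\S$. For the introduction of $\forall X$, the variable $X$ is free neither in $\Gamma$ nor in $A$, so we may generalize the inductive hypothesis and use clause (3) of $\le$. For the containment rule use clause (4).

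(2) Induction on $M$ gives $([x]M)N\red_w M[N/x]$. It also gives $([x]M)[N/y]=[x](M[N/y])$ when $x\ne y$ and $x$ does not occur in $N$. By the second fact $t\mapsto t^c$ commutes with substitution. By the first it then takes a weak step to a reduction.
\end{proof}

\subsection{Conversion generated by a finite set of redexes.}

Fix a finite set $E$ of combinatory redexes. Let $\sim$ be the least equivalence relation on combinatory terms that is compatible with application and relates each element of $E$ to its contractum. We do not close $\sim$ under substitution, so variables behave as constants.

The next lemma is the standard fact behind congruence closure (cf. \cite{NO}). We include the proof because its finitary character is needed later.

\begin{lemma}
\label{closure}
Let $T$ be a finite set of terms, closed under subterms, which contains the elements of $E$ and their contracta. Let $\approx$ be the least equivalence relation on $T$ that relates each element of $E$ to its contractum, and relates $PQ\in T$ to $P'Q'\in T$ whenever $P\approx P'$ and $Q\approx Q'$. Then $\approx$ is the restriction of $\sim$ to $T$. In particular $\sim$ is primitive recursive, uniformly in $E$.
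\end{lemma}
\begin{proof}
Clearly $\approx$ is contained in $\sim$. For the converse, define a binary operation on $(T/{\approx})\cup\{\infty\}$. The product of $a$ and $b$ is the class of $PQ$ if there is a term $PQ\in T$ with $P\in a$ and $Q\in b$, and is $\infty$ otherwise. Send each atom of $T$ to its class and the remaining atoms to $\infty$, and extend this to a homomorphism on all terms. By induction every term of $T$ is sent to its own class. The kernel of the homomorphism is thus a congruence which contains the generating pairs of $\sim$ and restricts to $\approx$ on $T$.

The last assertion follows because $T$ can be chosen to contain any two given terms.
\end{proof}

\begin{definition}
A redex $\K PQ$ is active if $E$ contains a redex $\K P'Q'$ with $P\sim P'$ and $Q\sim Q'$. A redex $\S PQR$ is active if $E$ contains a redex $\S P'Q'R'$ with $P\sim P'$, $Q\sim Q'$ and $R\sim R'$. An $E$-step is the contraction of an active redex at any position. A term is $E$-normal if it contains no active redex.
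\end{definition}

\begin{lemma}
\label{confluence}
One has $M\sim M'$ if and only if $M$ and $M'$ have a common reduct by $E$-steps. In particular, two $E$-normal terms related by $\sim$ are equal.
\end{lemma}
\begin{proof}
An active redex is related by $\sim$ to its contractum. For $\S$ this is the chain
$$\S PQR\sim\S P'Q'R'\sim P'R'(Q'R')\sim PR(QR),$$
and the case of $\K$ is similar. Since the elements of $E$ are active, $\sim$ is the equivalence relation generated by the $E$-steps. It remains to prove confluence, for which we use parallel reduction in the form given by Takahashi \cite{Takahashi}.

Let $\rhd$ be the least relation which is reflexive on atoms and such that $P\rhd P'$, $Q\rhd Q'$ and $R\rhd R'$ imply
$$PQ\rhd P'Q',\qquad \K PQ\rhd P',\qquad \S PQR\rhd P'R'(Q'R'),$$
the last two under the condition that the redex is active. The relation $\rhd$ contains the $E$-steps and is contained in their reflexive transitive closure, hence in $\sim$.

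Define $M^+$ by recursion. For active redexes put $(\K PQ)^+=P^+$ and $(\S PQR)^+=P^+R^+(Q^+R^+)$. For the other applications put $(PQ)^+=P^+Q^+$, and for atoms put $M^+=M$.

We claim that $M\rhd M'$ implies $M'\rhd M^+$, and use induction on $M$. If $M$ is not an active redex, or if $M\rhd M'$ contracts $M$ itself, the claim follows from the inductive hypothesis and the first rule. Otherwise $M$ is an active redex and the first rule was used. No term of the form $\K P$, $\S P$ or $\S PQ$ is a redex, so $M'$ has the same head as $M$ and its arguments are $\rhd$-reducts of those of $M$. Therefore $M'$ is again active, and contracting it gives $M'\rhd M^+$. Thus $\rhd$ has the diamond property and the $E$-steps are confluent.
\end{proof}

\subsection{Reducibility candidates in a finite partial algebra.}

\begin{proposition}
\label{main}
Let $\Sigma$ be a finitely realizable signature, $M$ a term typable in $C\Sigma$ and $E$ a finite set of redexes. Then there is an $E$-normal term $N$ such that $M\sim N$.
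\end{proposition}

The redexes in $E$ are not required to be typable. The proof occupies the rest of this section.

Let $T$ be the set of all subterms of $M$, of $\K$ and $\S$, of the elements of $E$ and of their contracta. Let $D$ be the finite set of those $\sim$-classes that meet $T$. We denote the class of $P$ by $|P|$ and put $k=|\K|$, $s=|\S|$.

For $a,b\in D$ we say that $a\cdot b$ is {\em defined} if there is a term $PQ\in T$ with $P\in a$ and $Q\in b$, and we then put $a\cdot b=|PQ|$. This class contains $P'Q'$ for all $P'\in a$ and $Q'\in b$. Whether a redex is active depends only on the classes of its arguments. We may therefore speak of active pairs $(a,b)$, for $\K$, and of active triples $(a,b,c)$, for $\S$.

Let $\Ne$ and $\Nf$ be the least subsets of $D$ which satisfy the following conditions, each being imposed only when the product that occurs in it is defined:
\begin{enumerate}
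\item $|x|\in\Ne$ for each variable $x\in T$,
\item $a\cdot b\in\Ne$ for $a\in\Ne$ and $b\in\Nf$,
\item $k\cdot a\cdot b\in\Ne$ for $a,b\in\Nf$ such that $(a,b)$ is not active,
\item $s\cdot a\cdot b\cdot c\in\Ne$ for $a,b,c\in\Nf$ such that $(a,b,c)$ is not active,
\item $k$, $s$, $k\cdot a$, $s\cdot a$ and $s\cdot a\cdot b$ belong to $\Nf$ for $a,b\in\Nf$,
\item $\Ne\subset\Nf$.
\end{enumerate}
Call a term {\em neutral} if it has none of the forms $\K$, $\S$, $\K P$, $\S P$, $\S PQ$.

\begin{lemma}
\label{representatives}
Every element of $\Nf$ contains an $E$-normal term. Every element of $\Ne$ contains a neutral $E$-normal term.
\end{lemma}
\begin{proof}
By simultaneous induction on the generation of the two sets. A variable is neutral and $E$-normal. If $P$ is neutral then $PQ$ is neutral and is not a redex, which settles (2). In (3) and (4) apply $\K$ or $\S$ to $E$-normal representatives of the arguments. The result is neutral, and its only redex outside the arguments is the whole term, which is not active. In (5) the same construction creates no redex outside the arguments. Case (6) is immediate.
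\end{proof}

A {\em candidate} is a set $U$ with $\Ne\subset U\subset\Nf$. Let $\Omega$ be the set of candidates. It is finite, non-empty and closed under intersections of non-empty families. For $U,V\in\Omega$ put
$$U\Rightarrow V=\{a\in\Nf\ |\ a\cdot b\in V\mbox{ for all }b\in U\mbox{ such that }a\cdot b\mbox{ is defined}\}.$$

\begin{lemma}
\label{combinators}
For $U,V,W\in\Omega$ one has:
\begin{enumerate}
\item $U\Rightarrow V$ is a candidate,
\item $k\in U\Rightarrow(V\Rightarrow U)$,
\item $s\in(U\Rightarrow(V\Rightarrow W))\Rightarrow((U\Rightarrow V)\Rightarrow(U\Rightarrow W))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\in\Ne$ and $b\in U$. Then $b\in\Nf$, so $a\cdot b$, if defined, lies in $\Ne\subset V$.

(2) Let $a\in U$ and $b\in V$. By condition (5), $k$ lies in $\Nf$ and so does $k\cdot a$ if it is defined. Suppose that $k\cdot a\cdot b$ is defined. If $(a,b)$ is active then $k\cdot a\cdot b=a\in U$. If it is not active then $k\cdot a\cdot b\in\Ne\subset U$ by condition (3).

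(3) Let $a\in U\Rightarrow(V\Rightarrow W)$, $b\in U\Rightarrow V$ and $c\in U$. By condition (5) those of $s$, $s\cdot a$, $s\cdot a\cdot b$ which are defined lie in $\Nf$. Suppose that $s\cdot a\cdot b\cdot c$ is defined. If $(a,b,c)$ is not active then this element lies in $\Ne\subset W$ by condition (4).

If $(a,b,c)$ is active, choose $\S PQR\in E$ with $P\in a$, $Q\in b$ and $R\in c$. The contractum $PR(QR)$ and its subterms belong to $T$. Hence $a\cdot c$, $b\cdot c$ and $(a\cdot c)\cdot(b\cdot c)$ are all defined, and the last of them equals $s\cdot a\cdot b\cdot c$. We have $a\cdot c\in V\Rightarrow W$ and $b\cdot c\in V$, so their product lies in $W$.
\end{proof}

We now interpret the constructors of kind $\kappa$ in $\Omega_\kappa$. The constant $\Rightarrow$ is interpreted by the operation just defined, and $\forall_\kappa$ by
$$\varphi\mapsto\bigcap_{v\in\Omega_\kappa}\varphi(v).$$
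Since $\Omega$ is finite and non-empty, we can choose values for the constants of $\Sigma$ which satisfy its equations. This is the only use of the assumption on $\Sigma$. Abstraction and application have their set-theoretic meaning. We write $\sem{A}_\rho$ for the value of $A$ under a valuation $\rho$ of the constructor variables.

\begin{lemma}
\label{adequacy}
One has:
\begin{enumerate}
\item If $A\le B$ then $\sem{A}_\rho\subset\sem{B}_\rho$ for all $\rho$.
\item If $P\in T$ and $\Gamma\vdash P:A$ in $C\Sigma$ then $|P|\in\sem{A}_\rho$ for all $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induction on $A$ gives $\sem{A[G/X]}_\rho=\sem{A}_{\rho'}$, where $\rho'$ sends $X$ to $\sem{G}_\rho$ and agrees with $\rho$ elsewhere. It follows that the interpretation respects $\equiv$ and that clauses (1) and (2) of $\le$ give inclusions. Clauses (3) and (4) give inclusions because $V\mapsto(U\Rightarrow V)$ preserves non-empty intersections.

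(2) By induction on the derivation, all of whose subjects are subterms of $P$ and so belong to $T$. The class of a variable lies in $\Ne$, hence in every candidate. The axioms are covered by Lemma \ref{combinators}. For an application $QR\in T$ the product $|Q|\cdot|R|$ is defined and equals $|QR|$, so the definition of $\Rightarrow$ applies. For the introduction of $\forall X$, use the inductive hypothesis at every value of $X$. For the containment rule use the first part.
\end{proof}

By Lemma \ref{adequacy} the class $|M|$ belongs to a candidate and therefore to $\Nf$. Lemma \ref{representatives} now gives Proposition \ref{main}.

\subsection{Fixed points.}

\begin{proposition}
\label{nofix}
Let $\Sigma$ be a finitely realizable signature and $f$ a variable. There is no term $M$, typable in $C\Sigma$ or in $\lambda\Sigma$, such that $M=_wfM$.
\end{proposition}
\begin{proof}
By Lemma \ref{translation} it is enough to consider $C\Sigma$. Suppose that there is a conversion between $M$ and $fM$, and let $E$ be the set of the redexes contracted in it. Then $M\sim fM$. By Proposition \ref{main} there is an $E$-normal term $N$ with $M\sim N$. The term $fN$ is also $E$-normal and
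$$N\sim M\sim fM\sim fN.$$
By Lemma \ref{confluence} the terms $N$ and $fN$ are equal, which is impossible because their lengths differ.
\end{proof}

In particular no term $Y$ with a type of the form $A\to B$ satisfies $Yf=_wf(Yf)$ for a fresh variable $f$. This equation is the definition of a fixed-point combinator in combinatory logic, and the $\lambda$-terms of Curry and Turing satisfy it.

\begin{proposition}
\label{pra}
PRA proves that no term $M$ typable in $F_\omega$ satisfies $M=_wfM$.
\end{proposition}
\begin{proof}
We take a typing derivation to include derivations of the instances of $\equiv$ and $\le$ that it uses. Given such a derivation and a weak conversion, we check that every object in the preceding proofs is a primitive recursive function of these data, and that every induction is on a primitive recursive predicate.

Lemma \ref{translation} is a transformation of derivations and reductions by structural recursion. The relation $\sim$, and with it the property of being active, is primitive recursive by Lemma \ref{closure}, whose proof uses only evaluation in a finite algebra. The relation $\rhd$ is decided by recursion on its left argument. In Lemma \ref{confluence} the common reduct is found by filling a finite grid with the help of the function $M\mapsto M^+$.

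The sets $T$ and $D$ and the table of the partial product are finite and are computed from $M$ and $E$. The sets $\Ne$ and $\Nf$ are reached in at most twice as many stages as $D$ has elements, and the terms of Lemma \ref{representatives} are built along these stages.

Only finitely many kinds occur in the derivation. For each of them the set $\Omega_\kappa$ can be listed, its size being bounded by an iterated exponential of the sizes of $D$ and $\kappa$. There are likewise only finitely many valuations of the constructor variables which occur in the derivation. The table of all values $\sem{A}_\rho$ is computed by recursion on $A$. Hence the quantifiers in Lemmas \ref{combinators} and \ref{adequacy} range over explicitly listed finite sets.
\end{proof}

\begin{example}\rm
Proposition \ref{main} also applies to terms that produce no output. The translation of $(\lambda x.xx)(\lambda x.xx)$ is $HH$, where $H=\S\I\I$. Let $E$ consist of $HH$, $\I H$ and $\K H(\K H)$. Then $H$ is $E$-normal and $\I H\sim H$.

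The set of the terms $PQ$ with $P\sim H\sim Q$ is closed under $E$-steps. This is clear for steps inside $P$ or $Q$. If $PQ$ is itself a redex then, since $P$ reduces to $H$, we have $P=\S P_1P_2$ with $P_1\sim\I\sim P_2$, and both halves of the contractum are related to $H$. An $E$-normal member of this set would have to be $HH$, which is an active redex. So $HH$ is related to no $E$-normal term, and $(\lambda x.xx)(\lambda x.xx)$ is not typable in $\lambda\Sigma$ for any finitely realizable $\Sigma$.
\end{example}

\begin{remark}\rm
Proposition \ref{nofix} fails for the Curry-style System $U^-$, in which kinds are polymorphic. Take Coquand's form of the paradox \cite[Theorem 1.2]{Coquand}, replace falsity by a type variable, insert $f$ and erase the types. With $i=\lambda x.x$ one obtains $M=l_0\,l_0\,l_1$, where
$$l_0=\lambda h\,h_0.\,f(h_0\,h\,(i\,h_0)),\qquad l_1=\lambda h.\,h\,(i\,h),$$
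and $M\red_wfM$. This is the phenomenon found in \cite{BC} and \cite{GV}.
\end{remark}

\subsection{Looping terms in System $F$.}

In this section we use System $F$ in Church style, with $\Nat=\forall X.(X\to X)\to X\to X$ and the numerals $\overline{n}$. We work in the context consisting of a type variable $o$ and variables $f:o\to o$ and $z:o$. A term $M$ of type $o$ is called {\em looping} if for every $n$ there is a term $M_n$ with $M=_\beta f^nM_n$.

We need Girard's representation theorem \cite{Girard}, \cite[Chapter 15]{GLT}. It says that if $Z_2$ proves that a given Turing machine halts on every input, and $g$ is the function which the machine computes, then there is a closed term $t:\Nat\to\Nat$ with $t\,\overline{n}=_\beta\overline{g(n)}$ for all $n$.

\begin{proposition}
\label{z2}
Let $\phi$ be a true $\Pi^0_1$ sentence. Then $Z_2+\phi$ does not prove that System $F$ has no looping term.
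\end{proposition}

The proof combines a diagonal argument with the idea, used in \cite{CH}, of inserting $f$ throughout a term. A term $u$ of type $o$ in our context has one of the forms
$$z,\qquad f\,u',\qquad(\lambda x.t)\,a\,\pi,\qquad(\Lambda X.t)\,G\,\pi,$$
where $\pi$ is a list of term and type arguments. In the last three cases define the {\em successor} of $u$ to be $u'$, $t[a/x]\,\pi$ and $t[G/X]\,\pi$ respectively. It again has type $o$. If the sequence of successors reaches $z$ after $m$ uses of the second case then $u=_\beta f^mz$.

\begin{lemma}
\label{ticks}
It is provable in $Z_2$ that, if the sequence of successors of some $u$ is infinite, then there is a looping term.
\end{lemma}
\begin{proof}
Translate types by
$$X^\sharp=X,\qquad(A\to B)^\sharp=A^\sharp\to B^\sharp,\qquad(\forall X.A)^\sharp=\forall X.(X\to X)\to A^\sharp.$$
Put $d_o=f$, take a new variable $d_X:X\to X$ for every other type variable, and define $d_A:A^\sharp\to A^\sharp$ by
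$$d_{A\to B}=\lambda w\,a.\,d_B(w\,a),\qquad d_{\forall X.A}=\lambda w.\Lambda X.\lambda d_X.\,d_A(w\,X\,d_X).$$
Translate terms by $x^\sharp=x$ and
$$(t\,a)^\sharp=t^\sharp a^\sharp,\quad(t\,G)^\sharp=t^\sharp\,G^\sharp\,d_G,\quad(\Lambda X.t)^\sharp=\Lambda X.\lambda d_X.t^\sharp,\quad(\lambda x.t)^\sharp=\lambda x.\,d_B\,t^\sharp,$$
where $B$ is the type of $t$. By induction, $t:A$ implies $t^\sharp:A^\sharp$. The translation commutes with substitution for term variables. The substitution $[G/X]$ turns into $[G^\sharp/X,d_G/d_X]$, both in $t^\sharp$ and in $d_A$.

Suppose that the list $\pi$ leads from the type $B$ to the type $o$, and let $\pi^\sharp$ be the translated list. Then
$$d_B\,w\,\pi^\sharp=_\beta f(w\,\pi^\sharp)$$
for every $w:B^\sharp$. For the empty list this is the definition of $d_o$. The inductive step follows from
$$d_{A\to B}\,w\,a^\sharp=_\beta d_B(w\,a^\sharp),\qquad d_{\forall X.A}\,w\,G^\sharp\,d_G=_\beta d_{A[G/X]}(w\,G^\sharp\,d_G).$$

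Let $v$ be the successor of $u$. We conclude that $u^\sharp=_\beta f\,v^\sharp$ in the second and third cases, and that $u^\sharp=_\beta v^\sharp$ in the fourth. The fourth case lowers the number of occurrences of $\Lambda$, so it cannot occur infinitely often in a row. If the sequence of successors is infinite, $u^\sharp$ is therefore looping. The whole argument is arithmetical.
\end{proof}

We can now prove Proposition \ref{z2}. Let $t_0,t_1,\dots$ be a primitive recursive enumeration of the closed terms of type $\Nat\to\Nat$. Consider the machine which, on input $n$, follows the successors of $t_n\,\overline{n}\,o\,f\,z$ and returns $m+1$ if it reaches $z$ after $m$ uses of the second case. In parallel it searches for a counterexample to $\phi$, and returns $0$ if it finds one.

Suppose that $Z_2+\phi$ proves that there is no looping term. By Lemma \ref{ticks}, $Z_2$ proves that the machine always halts. The function $g$ that it computes is then represented by some $t_n$. Since $\phi$ is true, the search never succeeds, and we obtain
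$$f^{g(n)}z=_\beta t_n\,\overline{n}\,o\,f\,z=_\beta f^{g(n)-1}z.$$
This contradicts the Church--Rosser theorem.

\begin{remark}\rm
The sentence ``no term $M$ of System $F$ satisfies $M=_\beta fM$'' is $\Pi^0_1$, and it is true by normalization. Taking it for $\phi$, we get a model of $Z_2$ in which System $F$ has a looping term and no fixed point, even for full $\beta$-conversion. No construction which turns looping terms of System $F$ into fixed points can therefore be verified in $Z_2$, even if it is allowed to inspect their code.
\end{remark}

\subsection{The calculus associated with a looping type constructor.}

We now give a calculus which is not normalizing and to which Proposition \ref{nofix} applies. Let $\Sigma_L$ be the signature with one constant $L:(*\to *)\to *\to *$ and the equation
$$\lambda G\,Z.\,L\,G\,Z\ =\ \lambda G\,Z.\,G\,(L\,G\,(L\,G\,Z)).$$

\begin{lemma}
\label{realizable}
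The signature $\Sigma_L$ is finitely realizable.
\end{lemma}
\begin{proof}
A self-map $G$ of a finite set has an idempotent power $G^n$ with $n\ge1$, and then $G^{m+n}=G^m$ for all $m\ge n$. Put $L(G)=G^{2n-1}$. We have
$$G\circ L(G)\circ L(G)=G^{4n-1}=G^{2n-1}.$$
\end{proof}

\begin{proposition}
\label{separation}
Let $o$ be a type variable. In each of the calculi $\lambda\Sigma_L$ and $C\Sigma_L$ one has:
\begin{enumerate}
\item There are terms $L_n:(o\to o)\to o$ in the context $b:\forall X.X$ such that $L_nf=_wf(L_{n+1}f)$ for all $n\ge0$.
\item There is no term $M$, typable in any context, such that $M=_wfM$.
\end{enumerate}
\end{proposition}
\begin{proof}
The second part follows from Lemma \ref{realizable} and Proposition \ref{nofix}. By Lemma \ref{translation} it is enough to prove the first part for $\lambda\Sigma_L$. The construction has the shape of Yablo's paradox \cite{Yablo}.

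We use the type $A\times B=\forall X.(A\to B\to X)\to X$, with its usual pairs $\langle x,y\rangle$ and projections $p_1$ and $p_2$, and the successor $\sigma=\lambda m\,x\,y.\,x(m\,x\,y)$ on $\Nat$. Put
$$\Phi=\lambda X.\,((\Nat\to X)\to o)\times X,\qquad J=L\,\Phi.$$
For a variable $Z$ of kind $*$ the equation of $\Sigma_L$ gives
$$JZ\ \equiv\ ((\Nat\to J(JZ))\to o)\times J(JZ).$$
In the context $b:\forall X.X$, $f:o\to o$ define
$$\omega=\lambda g.\,f\big(p_1(g\,\overline{1})\,(\lambda m.\,p_2(g(\sigma m)))\big),\qquad c=\lambda x.\langle\omega,x\rangle.$$
If $g:\Nat\to JZ$ then $p_1(g\,\overline{1})$ has type $(\Nat\to J(JZ))\to o$, and its argument has type $\Nat\to J(JZ)$. Hence
$$\omega:\forall Z.\,(\Nat\to JZ)\to o.$$
If $x:\forall Z.JZ$, we instantiate both $\omega$ and $x$ at $JZ$ and find $\langle\omega,x\rangle:JZ$. Hence
$$c:(\forall Z.JZ)\to\forall Z.JZ.$$
Define
$$g_0=\lambda m.\,m\,c\,b,\qquad g_{n+1}=\lambda m.\,p_2(g_n(\sigma m)).$$
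Instantiating $m$ and $b$ at $\forall Z.JZ$ gives $g_0:\Nat\to Jo$. By induction $g_n:\Nat\to J^{n+1}o$, so $\omega\,g_n$ has type $o$.

We claim that $g_nu\red_wu\,c\,b$ for every term $u$. This is clear for $n=0$, and
$$g_{n+1}u\ \red_w\ p_2(g_n(\sigma u))\ \red_w\ p_2(\sigma u\,c\,b)\ \red_w\ p_2(c\,(u\,c\,b))\ \red_w\ u\,c\,b.$$
In particular $p_1(g_n\overline{1})\red_wp_1(c\,b)\red_w\omega$, and therefore
$$\omega\,g_n\ \red_w\ f\big(p_1(g_n\overline{1})\,g_{n+1}\big)\ \red_w\ f(\omega\,g_{n+1}).$$
The terms $L_n=\lambda f.\,\omega\,g_n$ have the required properties.
\end{proof}

\begin{remark}\rm
\label{xi}
If we allow reduction under the binder $\lambda m$, the computation above gives $g_1\red_\beta g_0$, and so
$$\omega\,g_0\ \red_\beta\ f(\omega\,g_0).$$
Thus $\lambda\Sigma_L$ has a fixed-point combinator for full $\beta$-conversion and none for weak conversion. Proposition \ref{nofix} is false with $=_\beta$ in place of $=_w$, and a finitary proof that System $F$ has no fixed point for $=_\beta$ would have to use more than the existence of finite models of its type constructors. We do not know whether this statement about System $F$ is provable in PRA, or even in $Z_2$.
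\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} G. Barthe and T. Coquand. Remarks on the equational theory of non-normalizing pure type systems. {\em J. Funct. Programming}, 16(2):137--155, 2006.

\bibitem{CaH} N. \c{C}a\u{g}man and J. R. Hindley. Combinatory weak reduction in lambda calculus. {\em Theoret. Comput. Sci.}, 198:239--247, 1998.

\bibitem{Coquand} T. Coquand. A variation of Reynolds--Hurkens paradox. arXiv:2308.16726, 2023.

\bibitem{CH} T. Coquand and H. Herbelin. A-translation and looping combinators in pure type systems. {\em J. Funct. Programming}, 4(1):77--88, 1994.

\bibitem{GV} H. Geuvers and J. Verkoelen. On fixed point and looping combinators in type theory. Manuscript. See also the talk {\em $Y$ is not typable in $\lambda U$}, TYPES 2025, Glasgow.

\bibitem{Girard} J.-Y. Girard. {\em Interpr\'etation fonctionnelle et \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}. Th\`ese d'\'Etat, Universit\'e Paris VII, 1972.

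\bibitem{GLT} J.-Y. Girard, Y. Lafont and P. Taylor. {\em Proofs and Types}. Cambridge University Press, 1989.

\bibitem{Howe} D. J. Howe. The computational behaviour of Girard's paradox. In {\em Proceedings of LICS 1987}, pages 205--214.

\bibitem{Hurkens} A. J. C. Hurkens. A simplification of Girard's paradox. In {\em Proceedings of TLCA 1995}, pages 266--278.

\bibitem{MR} A. R. Meyer and M. B. Reinhold. ``Type'' is not a type. In {\em Proceedings of POPL 1986}, pages 287--295.

\bibitem{Mitchell} J. C. Mitchell. Polymorphic type inference and containment. {\em Inform. and Comput.}, 76:211--249, 1988.

\bibitem{NO} G. Nelson and D. C. Oppen. Fast decision procedures based on congruence closure. {\em J. ACM}, 27(2):356--364, 1980.

\bibitem{Nestmann} U. Nestmann. Typability in Curry-style System F. Message to the TYPES mailing list, 8 February 2021.

\bibitem{Takahashi} M. Takahashi. Parallel reductions in $\lambda$-calculus. {\em Inform. and Comput.}, 118(1):120--127, 1995.

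\bibitem{Yablo} S. Yablo. Paradox without self-reference. {\em Analysis}, 53(4):251--252, 1993.

\end{thebibliography}

\end{document}
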